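\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[algoruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}_{+}}
\newcommand{\Sm}{\mathcal{S}_{-}}
\newcommand{\aopt}{\alpha_{\mathrm{opt}}}
\newcommand{\bopt}{\beta_{\mathrm{opt}}}
\newcommand{\ropt}{r_{\mathrm{opt}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
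\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Doubling Algorithms for Fluid Queues:\\ Exact Parameter Range and Optimal Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary distribution of a fluid queue is determined by its return probability matrix $\Psi$, which is usually computed by doubling. Bean, Nguyen and Poloni interpreted doubling as the censoring of a Quasi-Birth-Death process, when its two parameters lie in a rectangle. We extend this interpretation to all rational transformations that preserve nonnegativity, and prove that, for a given degree, none converges faster than the one obtained from the corner of the rectangle.

We then replace nonnegativity with an inequality for the Dirichlet form of the phase process. This gives the exact range of the two parameters, an unbounded strip, and it allows the iterates to be rescaled between steps. For $n$ phases and stiffness $\kappa$, rescaled doubling reaches accuracy $\eps$ in $\log_2 n+2\log_2\log(\kappa/\eps)+O(1)$ steps, whatever the drift, whereas the probabilistic algorithms need $\log_2(\kappa/\eps)-O(1)$ steps in the worst case. For $\kappa$ and $1/\eps$ large compared with $n$, we find the least possible number of doublings up to an additive constant.
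\end{abstract}

\section{Introduction}

A fluid queue consists of a \emph{phase}, which is a finite continuous-time Markov chain, and a \emph{level}, which moves at a speed set by the phase. Its stationary distribution can be written in terms of one matrix $\Psi$, whose entry $\Psi_{ij}$ is the probability that the level, leaving upwards in phase $i$, first comes back to its initial value in phase $j$ \cite{roger94,ram99,soares02}. This matrix is the minimal nonnegative solution of a nonsymmetric algebraic Riccati equation.

The standard dense solvers for this equation are the doubling algorithms SDA~\cite{glx}, SDA-ss~\cite{bmp} and ADDA~\cite{wwl}; see \cite{inp} for a recent account. They depend on two parameters, and their convergence theory \cite{wwl,chiang,np15,lg15} requires
\begin{equation}\label{eqn:box}
0\le\alpha\le\aopt,\qquad 0\le\beta\le\bopt,\qquad \alpha+\beta>0,
\end{equation}
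where the bounds are set by the fastest phases. Bean, Nguyen and Poloni \cite[Theorem~5.1]{bnp} showed that, in this range, the initial values are the transition probabilities of a Quasi-Birth-Death process (QBD) with return matrix $\Psi$. Each step censors every second level of this process, and the best choice in \eqref{eqn:box} is the corner $(\aopt,\bopt)$.

Even this choice is slow when the phases have very different time scales, or when the queue is close to null recurrence. The second difficulty has been treated by shifts \cite{gim07,ip} and by a rank-one correction \cite{hhll}. For general Riccati equations, the choice of parameters is studied in \cite{hlll}, and Guo and Liang \cite{gl25} prove that the underlying fixed-point iteration converges for almost every pair satisfying a spectral condition. Poloni \cite{poloni20} singles out the use of multiple shifts as a major challenge for doubling.

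In this paper, we replace the two parameters with an arbitrary rational function, of degree $2^k$ after $k$ steps, and obtain three results.

The first is the exact range of ADDA (Theorem~\ref{thm:strip}). For $\alpha+\beta>0$, the algorithm is guaranteed to run and converge if and only if $-\bopt\le\alpha-\beta\le\aopt$. In particular, SDA converges for every positive parameter.

The second concerns the probabilistic interpretation (Theorem~\ref{thm:stoch}). It holds for every rational function that gives nonnegative matrices for all queues with given bounds on the transition rates. Among these functions, the powers of the optimal ADDA transformation are the fastest of their degree, on every irreducible queue.

The third is that much faster algorithms exist outside this class. Let $\kappa$ be the ratio between the largest transition rate and the spectral gap of the phase process. The probabilistic algorithms need degree at least of order $\kappa/\eps$ for accuracy $\eps$. We show that the optimal degree is of order
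\[
\bigl(n\log\kappa+\log(1/\eps)\bigr)\log(1/\eps),
\]
for $\kappa\ge n^4$ and $\eps\le(10n)^{-2}$, and that it is attained by doubling with a rescaling after each step (Theorems~\ref{thm:upper} and~\ref{thm:lower}). No assumption is made on the drift. The scalar recursion behind the rescaling is classical. It gives the optimal ADI parameters of Wachspress~\cite{wachspress} and the scaled Newton iteration of Byers and Xu~\cite{bx08}, and it is a case of the composition law for Zolotarev's functions~\cite{nf16}. Our contribution is to carry it out on the doubling iterates without breakdown, to bound the error uniformly through null recurrence, and to prove a matching lower bound for fluid queues.

Section~\ref{sec:sda} recalls the doubling algorithms and introduces rational schemes. Section~\ref{sec:range} determines the range of the parameters, and Section~\ref{sec:qbd} treats the schemes that define QBDs. Section~\ref{sec:fast} is devoted to rescaled doubling and its optimality. We discuss the scope of the results in Section~\ref{sec:conclusion}.

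\section{Doubling algorithms}\label{sec:sda}

Let $T$ be the generator of the phase process and $C$ the diagonal matrix of fluid rates. We assume throughout that $T$ is irreducible, that the fluid rates are non-zero, and that both signs occur. Replacing $T$ with $\abs{C}^{-1}T$ changes neither $\Psi$ nor the iterates below, so we take $C=J:=\diag(I,-I)$. Vectors and matrices are partitioned according to the sets $\Sp$ and $\Sm$ of rising and falling phases. Let $\xi$ be the stationary distribution of $T$, and define
\[
m:=\xi J\one,\qquad q_\pm:=\max_{i\in\mathcal S_\pm}\abs{T_{ii}},\qquad \aopt:=1/q_-,\qquad \bopt:=1/q_+ .
\]
The queue is positive recurrent, null recurrent or transient according as the drift $m$ is negative, zero or positive.

The matrix $\Psi$ is the minimal nonnegative solution of
\begin{equation}\label{eqn:nare}
T_{+-}+T_{++}\Psi+\Psi T_{--}+\Psi T_{-+}\Psi=0,
\end{equation}
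and $\wh\Psi$ is its counterpart for the level-reversed queue, in which $J$ becomes $-J$. Set $A:=-JT$, $U:=T_{--}+T_{-+}\Psi$ and $\wh U:=T_{++}+T_{+-}\wh\Psi$. Then
\begin{equation}\label{eqn:inv}
AV=VU,\qquad A\wh V=-\wh V\wh U,\qquad\text{where }V:=\m{\Psi\\ I},\quad \wh V:=\m{I\\ \wh\Psi}.
\end{equation}
We use the following known facts \cite{roger94,guo01,guo02}. The matrices $\Psi$ and $\wh\Psi$ are entrywise positive and substochastic. If $m\le0$, then $\Psi\one=\one$ and $U$ is a generator; otherwise $U$ is a nonsingular subgenerator. The same holds for $\wh\Psi$ and $\wh U$ with $-m$ in place of $m$.

Since $\Psi>0$, the nonnegative matrix $I+U/q_-$ is irreducible and has a positive diagonal entry, so it is primitive. Thus $U$ has a simple Perron eigenvalue $-\gamma\in(-q_-,0]$, and
\begin{equation}\label{eqn:disc}
\abs{z+q_-}<q_--\gamma\quad\text{for every other eigenvalue $z$ of $U$}.
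\end{equation}
The same is true of $\wh U$, with $q_+$ and a Perron eigenvalue $-\wh\gamma$.

\medskip\noindent\textbf{Initial values.} Given $\alpha$ and $\beta$, ADDA computes
\begin{equation}\label{eqn:P0}
P_0=\m{E_0&G_0\\H_0&F_0}:=\bigl(I-T\diag(\alpha I,\beta I)\bigr)^{-1}\bigl(I+T\diag(\beta I,\alpha I)\bigr).
\end{equation}
SDA is the case $\alpha=\beta$, and SDA-ss the case $\alpha=0$.

\medskip\noindent\textbf{Iterations.} The algorithm continues with $P_{k+1}:=P_k\star P_k$, where $\star$ is Redheffer's product~\cite{redheffer}:
\begin{equation}\label{eqn:star}
\m{E&G\\H&F}\star\m{\wt E&\wt G\\ \wt H&\wt F}:=
\m{E(I-\wt GH)^{-1}\wt E & G+E(I-\wt GH)^{-1}\wt GF\\[2pt]
\wt H+\wt F(I-H\wt G)^{-1}H\wt E & \wt F(I-H\wt G)^{-1}F}.
\end{equation}
It \emph{breaks down} if one of the inverses does not exist.

\medskip\noindent\textbf{Rational schemes.} A \emph{scheme} is a non-constant real rational function $r=p_1/p_0$, in lowest terms, with $r(0)=1$. Its degree is the larger of the degrees of $p_0$ and $p_1$. An \emph{$r$-pair} is a pair of complex vectors $v=(v_0,v_1)$ such that
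\[
p_0(A)v_1=p_1(A)v_0.
\]
By B\'ezout's identity, the $r$-pairs are parametrized bijectively by $y\mapsto(p_0(A)y,p_1(A)y)$. We call $(v_1^+,v_0^-)$ the \emph{input} of $v$ and $(v_0^+,v_1^-)$ its \emph{output}. If each input belongs to exactly one pair, we say that $P_r$ \emph{exists}, and define it by
\begin{equation}\label{eqn:Pr}
\m{v_0^+\\v_1^-}=P_r\m{v_1^+\\v_0^-},\qquad P_r=\m{E&G\\H&F}.
\end{equation}
Since $(\one,\one)$ is a pair, $P_r\one=\one$. Reversing the levels exchanges $v_0$ with $v_1$, $E$ with $F$, $G$ with $H$, and $r$ with $\wh r(z):=1/r(-z)$.

For $r(z)=(1+\alpha z)/(1-\beta z)$, the pairs are the solutions of
\begin{equation}\label{eqn:cell}
v_1-v_0=A(\alpha v_0+\beta v_1).
\end{equation}
Multiplying by $J$ shows that $P_r$ exists exactly when \eqref{eqn:P0} is defined, and that then $P_r=P_0$. We write $\ropt$ for this scheme with $(\alpha,\beta)=(\aopt,\bopt)$.

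Suppose that $P_r$ exists and that $W:=r(U)$ and $\wh W:=\wh r(\wh U)$ are defined. By \eqref{eqn:inv}, both $(Vy,VWy)$ and $(\wh V\wh Wy,\wh Vy)$ are pairs. The first row of \eqref{eqn:Pr} then gives the usual error formulas of doubling,
\begin{equation}\label{eqn:error}
\Psi-G=E\Psi W,\qquad E=(I-G\wh\Psi)\wh W.
\end{equation}

\section{The Range of the Parameters}\label{sec:range}

\subsection{The Dirichlet form}

All norms and adjoints refer to the inner product $\ip uv:=\sum_i\xi_iu_i\bar v_i$; vectors indexed by $\Sp$ or $\Sm$ carry the same weights. Define
\[
\tau(v):=\ip{Jv}v=\norm{v^+}^2-\norm{v^-}^2,\qquad
\EE(v):=-\re\ip{Tv}v=\frac12\sum_{i\ne j}\xi_iT_{ij}\abs{v_i-v_j}^2 .
\]
Note that $\re\ip{JAv}v=\EE(v)$. Part (b) of the next lemma is the numerical range form of a classical eigenvalue bound~\cite{kellogg}.

\begin{lem}\label{lem:form}
Suppose that there are at most $n$ phases, and let $s:=\cot(\pi/n)$. Then
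\begin{itemize}
\item[(a)] $\norm{(Tv)^\pm}^2\le2q_\pm\EE(v)$ and $\norm{Tv}^2\le2\max(q_+,q_-)\EE(v)$;
\item[(b)] $\abs{\im\ip{Tv}v}\le s\,\EE(v)$.
\end{itemize}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\abs{(Tv)_i}^2\le\abs{T_{ii}}\sum_{j\ne i}T_{ij}\abs{v_j-v_i}^2$, which gives (a). The flow $(\xi_iT_{ij})_{i\ne j}$ is balanced at each phase, so it is a nonnegative combination of simple cycles. The contribution of a cycle of length $L\le n$ to $-\ip{Tv}v$ is a nonnegative multiple of $\sum_k(v_k-v_{k+1})\bar v_k$, where $k$ numbers its phases. By the discrete Fourier transform, this is a nonnegative combination of the numbers $1-e^{2\pi\mathrm ij/L}$, and each of them satisfies $\abs{\im z}\le\cot(\pi/L)\re z$.
\end{proof}

For a pair $v$, let
\[
\Delta(v):=\tau(v_1)-\tau(v_0)=\norm{\text{input}}^2-\norm{\text{output}}^2 .
\]
We call a scheme \emph{passive} for the queue if $\Delta(v)\ge0$ for all its pairs.

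\begin{lem}\label{lem:passive}
Let $r=p_1/p_0$ and $\wt r=\wt p_1/\wt p_0$ be passive.
\begin{itemize}
\item[(a)] $P_r$ exists and $\norm{P_r}\le1$.
\item[(b)] If $p_0\wt p_0$ and $p_1\wt p_1$ are coprime, then $r\wt r$ is passive, $P_r\star P_{\wt r}$ is defined, and it equals $P_{r\wt r}$.
\item[(c)] For $-1<t<1$, the scheme $(r-t)/(1-tr)$ is passive, and its matrix is $(P_r-tI)(I-tP_r)^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A pair with zero input has zero output, so it vanishes. Pairs and inputs form spaces of the same dimension, so the map from pairs to inputs is bijective. The norm bound restates $\Delta\ge0$.

(b) An $r\wt r$-pair $(v_0,v_2)=(p_0\wt p_0(A)y,\,p_1\wt p_1(A)y)$ splits, with $v_1:=p_1\wt p_0(A)y$, into an $r$-pair $(v_0,v_1)$ and an $\wt r$-pair $(v_1,v_2)$. This proves passivity. Eliminating $v_1$ gives \eqref{eqn:star}, whenever the inverses there exist. To see that they do, suppose that $y=\wt GHy$, and put
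\[
v_0:=(Ey,0),\qquad v_1:=(y,Hy),\qquad v_2:=(0,\wt FHy).
\]
Then $(v_0,v_1)$ is an $r$-pair and $(v_1,v_2)$ is an $\wt r$-pair. Hence $0\le\tau(v_0)\le\tau(v_2)\le0$, which forces $v_0=v_2=0$. It follows that $p_0(A)v_1=\wt p_1(A)v_1=0$, and so $v_1=0$ by coprimality.

(c) The new pairs are $(v_0-tv_1,\,v_1-tv_0)$, where $v$ is an $r$-pair. If $v$ has input $y$, the new input is $(I-tP_r)y$ and the new output is $(P_r-tI)y$. Their squared norms differ by $(1-t^2)\Delta(v)$.
\end{proof}

\subsection{Convergence without nonnegativity}

\begin{theorem}\label{thm:conv}
Let $r$ be passive, with $r'(0)>0$. Suppose that $\abs r<1$ at the non-zero eigenvalues of $U$, and that $\abs{\wh r}<1$ at those of $\wh U$. Then the doubling iteration started from $P_r$ does not break down, $P_k=P_{r^{2^k}}$, $\norm{P_k}\le1$, $G_k\to\Psi$ and $H_k\to\wh\Psi$. Moreover:
\begin{enumerate}
\item If $m\ne0$, then $\limsup_k\norm{\Psi-G_k}^{1/2^k}\le\rho(W)\rho(\wh W)<1$.
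\item If $m=0$, then $2^kr'(0)(\Psi-G_k)$ tends to a non-zero matrix that does not depend on $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements on $P_k$ follow from Lemma~\ref{lem:passive}. By level reversal, it is enough to treat $G_k$. Write $N:=2^k$. By \eqref{eqn:error},
\begin{equation}\label{eqn:errk}
\Psi-G_k=E_k\Psi W^N=(I-G_k\wh\Psi)\wh W^N\Psi W^N .
\end{equation}
If $m\ne0$, then one of $U$ and $\wh U$ is nonsingular. Since $G_k$ is bounded, item 1 follows.

Let $m=0$, and let $\psi$ and $\wh\psi$ be the stationary distributions of $U$ and $\wh U$. Up to terms that decay geometrically in $N$, we have $W^N=\one\psi$ and $\wh W^N=\one\wh\psi$. Since $(I-G_k\wh\Psi)\one=E_k\one$, up to such terms we also have
\[
E_k=E_k\one\wh\psi,\qquad \Psi-G_k=E_k\one\psi .
\]
Because $\xi J\one=0$, there is a vector $\chi$ with $A\chi=\one$. Then $(\chi,\chi+Nr'(0)\one)$ is an $r^N$-pair, so
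\[
Nr'(0)E_k\one=\chi^+-E_k\chi^+-G_k\chi^- .
\]
The right-hand side is bounded. Hence $E_k\to0$, $G_k\to\Psi$, and $Nr'(0)(\Psi-G_k)\to(\chi^+-\Psi\chi^-)\psi$. If this limit were zero, then $\chi=V\chi^-$, and \eqref{eqn:inv} would give $U\chi^-=\one$. This contradicts $\psi U=0$.
\end{proof}

The rank-one form of the error in item 2 was found for SDA, within its usual range, in \cite{hhll}.

\begin{theorem}\label{thm:strip}
Let $\alpha+\beta>0$. If
\begin{equation}\label{eqn:strip}
-1/q_+\le\alpha-\beta\le1/q_-,
\end{equation}
then $r(z)=(1+\alpha z)/(1-\beta z)$ is passive, and all conclusions of Theorem~\ref{thm:conv} hold for ADDA.

Conversely, if $q_+,q_->0$ are numbers for which \eqref{eqn:strip} fails, there is a three-phase queue with $\abs{T_{ii}}\le q_\pm$ on $\mathcal S_\pm$ for which ADDA breaks down or does not converge to $(\Psi,\wh\Psi)$.
\end{theorem}

\begin{proof}
For a pair $v$, put $w:=\alpha v_0+\beta v_1$. By \eqref{eqn:cell}, $v_1-v_0=Aw$ and $(\alpha+\beta)(v_0+v_1)=2w+(\alpha-\beta)Aw$. Since $\Delta(v)=\re\ip{J(v_1-v_0)}{v_0+v_1}$, we obtain
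\[
(\alpha+\beta)\Delta(v)=2\EE(w)+(\alpha-\beta)\bigl(\norm{(Tw)^+}^2-\norm{(Tw)^-}^2\bigr).
\]
Under \eqref{eqn:strip}, this is nonnegative by Lemma~\ref{lem:form}(a). Next,
\begin{equation}\label{eqn:mod}
\abs{1+\alpha z}^2-\abs{1-\beta z}^2=(\alpha+\beta)\bigl(2\re z+(\alpha-\beta)\abs z^2\bigr).
\end{equation}
A non-zero eigenvalue $z$ of $U$ satisfies $2\re z<-\abs z^2/q_-$ by \eqref{eqn:disc}, so $\abs{r(z)}<1$. The condition on $\wh U$ follows by level reversal, and $r'(0)=\alpha+\beta$. Thus Theorem~\ref{thm:conv} applies.

For the converse, we may assume by level reversal that $\alpha-\beta>1/q_-$. Take $\Sp=\{1\}$ and $\Sm=\{2,3\}$, with the non-zero transition rates
\[
T_{12}=h^2,\qquad T_{21}=h,\qquad T_{23}=q_--h,\qquad T_{32}=q_-,
\]
where $h>0$ is small. Then $\xi_1=\xi_2/h$ and $\xi_3<\xi_2$, so the queue is transient. The spectrum of $A$ consists of $0$ and the two eigenvalues of $U$, one of which, $z$, tends to $-2q_-$ as $h\to0$. By \eqref{eqn:mod}, $\abs{1+\alpha z}>\abs{1-\beta z}$ for small $h$.

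Let $Uy=zy$ with $y\ne0$. The first two rows of $A$ show that an eigenvector of $A$ cannot vanish in phase $1$, so $\Psi y\ne0$. If there is no breakdown, then $P_k=P_{r^N}$ with $N=2^k$. The pair $\bigl((1-\beta z)^NVy,(1+\alpha z)^NVy\bigr)$ gives
\[
(1-\beta z)^N(\Psi-G_k)y=(1+\alpha z)^NE_k\Psi y .
\]
If $G_k\to\Psi$, then $E_k=1-G_k\one\to1-\Psi\one>0$, and the last identity fails for large $k$.
\end{proof}

\section{Connections between Rational Schemes and QBDs}\label{sec:qbd}

In this section, $q_+$ and $q_-$ are fixed positive numbers. A queue, with any number of phases, is \emph{admissible} if $\abs{T_{ii}}\le q_\pm$ on $\mathcal S_\pm$. Property \eqref{eqn:disc} remains true with these upper bounds.

\begin{defn}
A scheme $r$ is \emph{stochastic} if $P_r$ exists and is entrywise nonnegative for every admissible queue.
\end{defn}

By \cite[Theorem~5.1]{bnp}, the schemes of degree one satisfying \eqref{eqn:box} are stochastic. So are their products, by \eqref{eqn:star}. Remark~\ref{rem:more} shows that there are others.

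\begin{theorem}\label{thm:stoch}
Let $r$ be a stochastic scheme of degree $d$, and consider the doubling iteration started from $P_r$ on an admissible queue.
\begin{enumerate}
\item The matrices
\[
D_{-1}:=\m{0&0\\0&F},\qquad D_0:=\m{0&G\\H&0},\qquad D_1:=\m{E&0\\0&0}
\]
define a QBD. Starting in $\Sp$, its matrix of first return probabilities to the initial level is $\Psi$, and $G_k$ is the same matrix for returns that occur before the process rises by $2^k$ levels.
\item There are complex numbers with $\abs{\alpha_j}\le\aopt$ and $\abs{\beta_j}\le\bopt$ such that
\begin{equation}\label{eqn:factor}
r(z)=\prod_{j=1}^d\frac{1+\alpha_jz}{1-\beta_jz}.
\end{equation}
\item If $m\ne0$, then
\[
\lim_{k\to\infty}\norm{\Psi-G_k}^{1/2^k}=r(-\gamma)\,\wh r(-\wh\gamma)\ge\bigl(\ropt(-\gamma)\,\wh r_{\mathrm{opt}}(-\wh\gamma)\bigr)^d .
\]
If $m=0$, then item 2 of Theorem~\ref{thm:conv} holds, with $0<r'(0)\le d(\aopt+\bopt)$. In each case, equality holds only for $r=\ropt^d$.
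\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Taylor coefficients.} Let $T^0$ be the generator with one absorbing phase in $\Sp$ and, on $\Sm$, a pure birth chain of rate $q_-$ with $N\ge2$ states, the last one absorbing. It is a limit of irreducible admissible generators, and along a subsequence their stochastic matrices $P_r$ converge. The limit $F^0$ of the blocks $F$ is substochastic and satisfies $p_0(T^0_{--})F^0=p_1(T^0_{--})$. By coprimality, $p_0(T^0_{--})$ is invertible, so $F^0=r(T^0_{--})$. The first row of this matrix starts with the numbers
\[
a_j:=q_-^j\,r^{(j)}(-q_-)/j!,\qquad 0\le j\le N-2 .
\]
As $N$ is arbitrary, $a_j\ge0$ for all $j$, and $\sum_ja_j\le1$. Thus
\begin{equation}\label{eqn:pgf}
r(z)=\sum_{j\ge0}a_j(1+z/q_-)^j
\end{equation}
in a disc centred at $-q_-$, with radius of convergence $R\ge q_-$. In particular, $r>0$ on $(-q_-,0]$. By level reversal, $\wh r>0$ on $(-q_+,0]$.

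\textbf{Zeros and poles.} The last inequality shows that $r$ has no pole in $[0,q_+)$. By Pringsheim's theorem, $R-q_-$ is a pole of $r$ if $R$ is finite. Hence $R\ge q_-+q_+$, and $r$ has no pole in $\abs z<q_+$. In the same way, $\wh r$ has no pole in $\abs z<q_-$, so $r$ has no zero there. This proves item 2.

\textbf{The QBD.} For any pair, $v_1-v_0$ lies in the range of $A$, because $p_0(0)=p_1(0)$. Hence $\xi J(v_1-v_0)=0$, which says that $\xi P_r=\xi$. By Jensen's inequality, a stochastic matrix that preserves $\xi$ is a contraction, so $r$ is passive. Since $r$ is not constant, \eqref{eqn:pgf} gives $r'(0)>0$. Together with \eqref{eqn:disc}, it also gives $\abs{r(z)}<1$ at the non-zero eigenvalues of $U$, and $\rho(W)=r(-\gamma)$. The same holds for $\wh r$ and $\wh U$, so Theorem~\ref{thm:conv} applies.

The censoring argument of \cite[Sections~5.2 and~5.4]{bnp} uses only that $P_r$ is stochastic, and gives the stated meaning of $G_k$: the products in \eqref{eqn:star} sum over the visits to the middle one of three consecutive levels. The return matrix of the QBD is therefore $\lim_kG_k=\Psi$. This proves item 1.

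\textbf{Rates.} Let $m\ne0$. The matrices $U$ and $-\wh U$ have no common eigenvalue, so the ranges of $V$ and $\wh V$ are complementary and $I-\Psi\wh\Psi$ is invertible. For large $k$, multiply \eqref{eqn:errk} on the left by $(I-G_k\wh\Psi)^{-1}$, and pair it with the left Perron vector of $\wh U$ and the right Perron vector of $U$. The result is a positive constant times $\bigl(r(-\gamma)\wh r(-\wh\gamma)\bigr)^{2^k}$. With Theorem~\ref{thm:conv}, this identifies the limit. By item 2,
\[
r(-\gamma)=\prod_{j=1}^d\frac{\abs{1-\alpha_j\gamma}}{\abs{1+\beta_j\gamma}}\ge\Bigl(\frac{1-\aopt\gamma}{1+\bopt\gamma}\Bigr)^d .
\]
If $\gamma>0$, equality forces $\alpha_j=\aopt$ and $\beta_j=\bopt$ for all $j$. The same argument applies to $\wh r(-\wh\gamma)$, and one of $\gamma$ and $\wh\gamma$ is positive. For $m=0$, use $r'(0)=\sum_j(\alpha_j+\beta_j)$.
\end{proof}

The link between nonnegativity and Taylor coefficients goes back to Bolley and Crouzeix~\cite{bc78}. The resulting extremal problem for initial value problems is delicate \cite{vdgk,lk14}. It has a simple answer here because the constraint holds for both $r$ and $\wh r$.

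\begin{rem}\label{rem:more}
Let $r_1$ be a scheme of degree one in the interior of \eqref{eqn:box}. By \eqref{eqn:P0} and \eqref{eqn:star}, the diagonal entries of $P:=P_{r_1^3}$ have a positive lower bound, uniformly over admissible queues. For small $t>0$,
\[
(P-tI)(I-tP)^{-1}=-tI+(1-t^2)P(I-tP)^{-1}\ge0 .
\]
So $(r_1^3-t)/(1-tr_1^3)$ is a stochastic scheme, and it has non-real zeros.
\end{rem}

\begin{cor}\label{cor:slow}
Let $q_+=q_-=\kappa\ge2$. There is a four-phase queue, with spectral gap $2$ and with $\abs{T_{ii}}=\kappa$ for all $i$, on which every stochastic scheme of degree $d$ has $\norm{\Psi-G}\ge1/(1+2d/\kappa)$. In particular, ADDA with parameters \eqref{eqn:box} needs at least $\log_2\bigl(\kappa(1-\eps)/(2\eps)\bigr)$ steps to reach accuracy $\eps$.
\end{cor}

\begin{proof}
Take $T=\m{Z-I&I\\I&Z-I}$, with $Z=(\kappa-1)\m{-1&1\\1&-1}$. On vectors that are constant on $\Sp$ and on $\Sm$, the matrix $A$ acts as $\m{1&-1\\1&-1}$, whose square is zero. There $v_1=v_0+r'(0)Av_0$, and solving for the input $(0,\one)$ gives $(\Psi-G)\one=\one/(1+r'(0))$. Finally, $r'(0)\le2d/\kappa$.
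\end{proof}

\section{Rescaled Doubling Algorithms}\label{sec:fast}

For $n\ge2$ and $\kappa\ge1$, let $\CC(n,\kappa)$ be the class of queues with at most $n$ phases such that
\begin{equation}\label{eqn:class}
\abs{T_{ii}}\le\kappa\ \text{ for all $i$},\qquad \EE(v)\ge\norm v^2\ \text{ for all $v\perp\one$}.
\end{equation}
The second condition says that the spectral gap of $(T+T^*)/2$ is at least $1$. Multiplying $T$ by a positive constant does not change $\Psi$, so every irreducible queue can be brought into such a class. We fix
\[
s:=\cot(\pi/n),\qquad \delta:=10^{-7}\kappa^{-4}.
\]
We have not tried to optimize the constants. All constants implied by $O(\cdot)$ are absolute.

\subsection{The iteration}

\begin{algorithm}[H]
\KwIn{the generator $T$, an interval $[a,b]$ with $0<a<b$, a number of steps $K$}
\KwOut{approximations $G_K$ and $H_K$ of $\Psi$ and $\wh\Psi$}
Compute $P_0$ from \eqref{eqn:P0}, with $\alpha=\beta=1/\sqrt{ab}$\;
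$t_0:=(\sqrt b-\sqrt a)/(\sqrt b+\sqrt a)$\;
\For{$k=0,\dots,K-1$}{
$t_{k+1}:=t_k^2\big/\bigl(1+\sqrt{1-t_k^4}\bigr)$\;
$\wh P:=P_k\star P_k$\;
$P_{k+1}:=(\wh P-t_{k+1}I)(I-t_{k+1}\wh P)^{-1}$\;
}
\caption{Rescaled doubling}\label{algo}
\end{algorithm}

Each step consists of an ordinary doubling step and one linear solve, and costs $O(n^3)$ operations. By Theorem~\ref{thm:strip} and Lemma~\ref{lem:passive}, the algorithm never breaks down, $\norm{P_k}\le1$, and $P_k=P_{r_k}$, where
\[
r_0(z):=\frac{\sqrt{ab}+z}{\sqrt{ab}-z},\qquad r_{k+1}:=\frac{r_k^2-t_{k+1}}{1-t_{k+1}r_k^2}.
\]
We call a scheme \emph{symmetric} if $p_0(z)=p_1(-z)$ and $\abs{r(z)}<1$ for $\re z<0$. Its zeros then lie in the open left half-plane, and its poles in the open right one. By induction, $r_k$ is symmetric, has degree $2^k$, and is passive for every queue.

\begin{theorem}\label{thm:upper}
Let $0<\eps<1$. Each of the following procedures gives $\norm{\Psi-G}\le\eps$ and $\norm{\wh\Psi-H}\le\eps$ for every queue in $\CC(n,\kappa)$.
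\begin{enumerate}
\item Run Algorithm~\ref{algo} on $[a,b]=[\eps^2\delta^3/4,\,4\kappa]$, with any $K$ such that
\[
2^K\ge n\log(b/a)\log_2(24n/\eps).
\]
The least such $K$ is $\log_2\bigl(n\log(2\kappa/\eps)\log(n/\eps)\bigr)+O(1)$.
\item Run Algorithm~\ref{algo} on $[\delta^3/2,\,4\kappa]$ and on $[\eps^2\delta/4,\,\delta]$, with the least numbers of steps $K_1$ and $K_2$ such that
\[
2^{K_1}\ge n\log(8\kappa/\delta^3)\log_2(24n/\eps),\qquad 2^{K_2}\ge\log(4/\eps^2)\log_2(3/\eps),
\]
and take the $\star$-product of the two results. This scheme has degree
\[
O\bigl(n\log(2\kappa)\log(n/\eps)+\log^2(2/\eps)\bigr).
\]
\end{enumerate}
\end{theorem}

The proof occupies the next two subsections.

\subsection{An error bound for every drift}

Let
\[
\Omega:=\{z:\ \abs{z+\kappa}\le\kappa,\ \re z\le-\delta^3,\ \abs{\im z}\le s\abs{\re z}\},
\]
and for a symmetric scheme $r$ define
\[
\mu:=\max_{z\in\Omega}\abs{r(z)},\qquad \eta:=\sup_{0<x\le\delta}\frac{x\,r(-x)^2}{1-r(-x)^2}.
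\]
The number $\mu$ will control the rapidly decaying solutions of $v'=Av$. The number $\eta$ will control the one slow solution that appears near null recurrence.

\begin{prop}\label{prop:error}
Let $r$ be symmetric and passive for every queue. For every queue in $\CC(n,\kappa)$,
\[
\max\bigl(\norm{\Psi-G},\norm{\wh\Psi-H}\bigr)\le\max\bigl(24n\mu,\ 2\sqrt{\eta/\delta}\bigr).
\]
\end{prop}

We first treat the fast solutions, for a queue and a scheme as in the proposition. We use the theorem of Crouzeix and Palencia~\cite{cp17}: if a rational function $r$ has no pole in the numerical range of a matrix $B$, then $\norm{r(B)}$ is at most $1+\sqrt2$ times the maximum of $\abs r$ on that range.

\begin{lem}\label{lem:fast}
Let $\FF$ be an $A$-invariant subspace on which $\EE(v)\ge g\norm v^2$, where $g\ge\delta^3$. If $12n\mu\le1$, then every $r$-pair $f$ with $f_0,f_1\in\FF$ satisfies
\[
\tau(f_0)\le5n^2\mu^2\Delta(f),\qquad \norm{f_i}^2\le(8\kappa/g)\Delta(f)\quad(i=0,1).
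\]
\end{lem}

\begin{proof}
If $Av=zv$, then $\EE(v)=\tau(v)\re z$. So $A$ has no imaginary eigenvalue on $\FF$, and $\FF=\FF^{\mathrm s}\oplus\FF^{\mathrm u}$, where the two spectra lie in the open left and right half-planes. Since $\frac{\mathrm d}{\mathrm dx}\tau(e^{Ax}v)=2\EE(e^{Ax}v)$,
\[
-\tau(u)=2\int_0^\infty\EE(e^{Ax}u)\ud x\quad(u\in\FF^{\mathrm s}),\qquad
\tau(v)=2\int_0^\infty\EE(e^{-Ax}v)\ud x\quad(v\in\FF^{\mathrm u}).
\]
Thus $[v]:=\abs{\tau(v)}^{1/2}$ is a Hilbert norm on each of the two subspaces, and $[v]\le\norm v$.

In these norms, the numerical ranges of $A$ on $\FF^{\mathrm s}$ and of $-A$ on $\FF^{\mathrm u}$ consist of the numbers $z=\ip{Tv}v/[v]^2$. They satisfy $\re z\le-g$ and, by Lemma~\ref{lem:form}(b), $\abs{\im z}\le s\abs{\re z}$. The schemes with $(\alpha,\beta)=(1/\kappa,0)$ and $(0,1/\kappa)$ are passive by Theorem~\ref{thm:strip}. Hence $I+A/\kappa$ is a contraction on $\FF^{\mathrm s}$ and $I-A/\kappa$ is one on $\FF^{\mathrm u}$, which gives $\abs{z+\kappa}\le\kappa$. Both numerical ranges therefore lie in $\Omega$. In particular,
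\begin{equation}\label{eqn:equiv}
g\norm v^2\le\EE(v)\le2\kappa[v]^2\qquad\text{on $\FF^{\mathrm s}$ and on $\FF^{\mathrm u}$}.
\end{equation}
Write $f_i=f_i^{\mathrm s}+f_i^{\mathrm u}$. Then $f_1^{\mathrm s}=r(A)f_0^{\mathrm s}$ and $f_0^{\mathrm u}=r(-A)f_1^{\mathrm u}$. With $X:=[f_0^{\mathrm s}]$, $Y:=[f_1^{\mathrm u}]$ and $\sigma:=3\mu$, the Crouzeix--Palencia theorem gives
\[
[f_1^{\mathrm s}]\le\sigma X,\qquad [f_0^{\mathrm u}]\le\sigma Y .
\]

Next we bound the interaction between $u\in\FF^{\mathrm s}$ and $v\in\FF^{\mathrm u}$. Put $u_x:=e^{Ax}u$ and $v_x:=e^{-Ax}v$. The derivative of $\ip{Ju_x}{v_x}$ is $\ip{u_x}{Tv_x}-\ip{Tu_x}{v_x}$. This is $-2\mathrm i$ times a Hermitian form whose diagonal values are $\im\ip{Tv}v$. By Lemma~\ref{lem:form}(b), its modulus is at most $2s\sqrt{\EE(u_x)\EE(v_x)}$. Integrating over $x>0$ and using the Cauchy--Schwarz inequality, we get
\[
\abs{\ip{Ju}v}\le s\,[u]\,[v].
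\]
Consequently,
\[
\tau(f_0)\le-X^2+2s\sigma XY+\sigma^2Y^2,\qquad \tau(f_1)\ge Y^2-2s\sigma XY-\sigma^2X^2 .
\]
Since $\sigma\le1/(4n)$ and $s\le n/\pi$, we have
\[
\Delta(f)\ge(1-\sigma^2-2s\sigma)(X^2+Y^2)\ge\tfrac12(X^2+Y^2).
\]
Also $\tau(f_0)\le(1+s^2)\sigma^2Y^2$ and $1+s^2\le n^2/4$, which proves the first claim. The second follows from \eqref{eqn:equiv}, as $\norm{f_i}^2\le(4\kappa/g)(X^2+Y^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
By level reversal, it suffices to bound $\norm{\Psi-G}$. The matrix $\Psi$ is a limit of contractions by Theorem~\ref{thm:strip}, so $\norm{\Psi-G}\le2$. We may therefore assume that $12n\mu\le1$ and $\eta\le\delta$.

\textbf{Reduction to $m\le0$.} The dual queue, with generator $T^*$ and fluid rates $-J$, belongs to $\CC(n,\kappa)$ and has drift $-m$. Taking adjoints in \eqref{eqn:nare} shows that its return matrix is $\Psi^*$, because adjoints preserve the entrywise order. Its matrix $A$ is $-JA^*J$. As $r$ is symmetric, its pairs have the form $u_i=Jp_{1-i}(A)^*y$. For every pair $v$ of the original queue, it follows that $\ip{Jv_0}{u_0}=\ip{Jv_1}{u_1}$. Rearranged into inputs and outputs, this says that the dual queue has matrix $P_r^*$, and so its error is $(\Psi-G)^*$. Hence we may assume that $m\le0$.

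\textbf{The error pair.} Fix a vector $y$ on $\Sm$ with $\norm y=1$. Let $v:=(Vy,VWy)$, let $u$ be the pair with input $(0,y)$, and put $e:=v-u$. Then
\[
e_0=\bigl((\Psi-G)y,\,0\bigr),\qquad \tau(e_0)=\norm{e_0}^2 .
\]
We have $\Delta(u)\le1$. We also have $\Delta(v)\le1$, because $\tau(v_1)\le0$ and $\tau(v_0)\ge-1$. Since $\Delta$ is a positive semidefinite form on pairs, $\Delta(e)\le4$.

Let $\omega:=J\one-m\one$, so that $\omega\perp\one$ and $\norm\omega^2=1-m^2$. Let $m_0:=\delta/(16\kappa)$.

\textbf{First case: $m\le-m_0$.} The subspace $\FF:=\{v:\ip{Jv}\one=0\}$ is invariant and complementary to the span of $\one$. If $v=c\one+v'\in\FF$ with $v'\perp\one$, then $cm=-\ip{v'}\omega$. Hence
\[
\norm v^2\le\norm{v'}^2/m^2\le\EE(v)/m^2 ,
\]
and Lemma~\ref{lem:fast} applies with $g=m_0^2\ge\delta^3$. Write $e_i=f_i+c\one$, where $f$ is a pair in $\FF$; the constant is the same at both ends because $r(0)=1$. Then $\tau(e_i)=\tau(f_i)+m\abs c^2$. Therefore $\Delta(f)=\Delta(e)$ and $\norm{e_0}^2\le\tau(f_0)\le20n^2\mu^2$, as required.

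\textbf{Second case: $-m_0<m\le0$.} We begin by constructing the slow solution. Let $\Pi$ be the orthogonal projection onto $\one^\perp$. For $0\le\lambda\le\delta$, consider the operator $B:=-T-\lambda\Pi J$ on $\one^\perp$. By \eqref{eqn:class},
\[
\re\ip{Bv}v\ge\tfrac12\EE(v)\ge\tfrac12\norm v^2 .
\]
So the real vectors $\chi:=B^{-1}\omega$ and $\wt\chi:=(B^*)^{-1}\omega$ have norm at most $2$, and
\[
\varsigma:=\ip\chi\omega=\ip\omega{\wt\chi}\ge\tfrac12\EE(\chi).
\]
By Lemma~\ref{lem:form}(a), $\norm\omega\le\norm{T\chi}+\lambda\norm\chi\le2\sqrt{\kappa\EE(\chi)}$. As $\norm\omega^2\ge1/2$, we obtain
\begin{equation}\label{eqn:var}
\EE(\chi)\ge1/(8\kappa),\qquad \varsigma\ge1/(16\kappa).
\end{equation}
Since $\varsigma$ depends continuously on $\lambda$, we can choose $\lambda\in[0,\delta]$ with $m+\lambda\varsigma=0$. For this value, the equations defining $\chi$ and $\wt\chi$ become
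\[
A\chi=\one+\lambda\chi,\qquad -T^*\wt\chi=J(\one+\lambda\wt\chi).
\]
Hence the following two subspaces are $A$-invariant:
\[
\mathcal W:=\operatorname{span}\{\one,\chi\},\qquad \FF:=\{v:\ip{Jv}\one=\ip{Jv}{\wt\chi}=0\}.
\]
They are complementary. Indeed, the two conditions defining $\FF$ have determinant $m\ip{J\chi}{\wt\chi}-\varsigma^2$ on $\mathcal W$, and $4\abs m<\varsigma^2$.

If $v=c\one+v'\in\FF$ with $v'\perp\one$, then $c\varsigma=-\ip{Jv'}{\wt\chi}$, so $\abs c\le32\kappa\norm{v'}$. Thus Lemma~\ref{lem:fast} applies with $g=1/(1025\kappa^2)$. Split $e=f+w$ into pairs in $\FF$ and $\mathcal W$, and write $w_i=c_i\one+\ell_i\chi$.

We now compute $\Delta(w)$. Let $\theta:=r(-\lambda)$. Since $w_0=r(-A)w_1$, we have $\ell_0=\theta\ell_1$. For $\lambda>0$, the vector $\phi:=\one+\lambda\chi$ satisfies $A\phi=\lambda\phi$, $\ip{J\phi}\one=0$ and $\tau(\phi)=\lambda\EE(\chi)$. Expanding $w_0$ and $w_1$ in the basis $\{\one,\phi\}$ gives
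\[
\Delta(w)=\abs{\ell_1}^2\,\EE(\chi)\,\frac{1-\theta^2}\lambda .
\]
For $\lambda=0$, we have $m=0$, $\varsigma=\EE(\chi)$ and $w_1=w_0+r'(0)\ell_1\one$. The same formula then holds, with the fraction replaced by its limit $2r'(0)$. By \eqref{eqn:var} and the definition of $\eta$,
\begin{equation}\label{eqn:ell}
\abs{\ell_0}^2\le8\kappa\eta\,\Delta(w),\qquad \abs{\ell_1}^2\le8\kappa(\lambda+\eta)\Delta(w)\le16\kappa\delta\,\Delta(w).
\end{equation}

Next we compare $\Delta(e)$ with $\Delta(f)+\Delta(w)$. As $\ip{Jf_i}\one=0$, their difference is $2\re\bigl(\ip{Jf_1}{\ell_1\chi}-\ip{Jf_0}{\ell_0\chi}\bigr)$. By Lemma~\ref{lem:fast} and \eqref{eqn:ell}, its modulus is at most
\[
4\abs{\ell_1}\bigl(\norm{f_0}+\norm{f_1}\bigr)\le8\sqrt{16\cdot8200\,\kappa^4\delta}\,\sqrt{\Delta(f)\Delta(w)}\le\tfrac12\bigl(\Delta(f)+\Delta(w)\bigr).
\]
It follows that $\Delta(f)+\Delta(w)\le2\Delta(e)\le8$.

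Finally, $\tau(e_0-\ell_0\chi)=\tau(f_0)+m\abs{c_0}^2\le\tau(f_0)$. Therefore
\[
\norm{e_0}^2=\tau(e_0)\le\tau(f_0)+4\abs{\ell_0}\norm{e_0}+4\abs{\ell_0}^2\le\tau(f_0)+\tfrac12\norm{e_0}^2+12\abs{\ell_0}^2 .
\]
Using Lemma~\ref{lem:fast} and \eqref{eqn:ell} once more,
\[
\norm{e_0}^2\le10n^2\mu^2\Delta(f)+192\kappa\eta\,\Delta(w)\le\max\bigl(80n^2\mu^2,\ 1536\kappa\eta\bigr).
\]
This is stronger than the stated bound.
\end{proof}

\subsection{Convergence properties}

It remains to estimate $\mu$ and $\eta$ for the schemes $r_k$. Part (a) below is a weak form of the classical estimate for Zolotarev's functions.

\begin{lem}\label{lem:zolo}
Let $\Lambda:=\log(b/a)\ge1$ and $2^k\ge\Lambda$.
\begin{itemize}
\item[(a)] $\abs{r_k}\le t_k\le\min(1/4,\,2^{-2^k/\Lambda})$ on $[-b,-a]$.
\item[(b)] If $2a\le\delta^3$ and $b\ge4\kappa$, then $r_k$ has $\mu\le t_k^{1/n}$.
\item[(c)] If $b\ge\delta$, then $r_k$ has $\eta\le\max(a,\,2\delta t_k^2)$.
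\end{itemize}
\end{lem}

\begin{proof}
(a) The function $r_0$ maps $[-b,-a]$ onto $[-t_0,t_0]$. Since $t_k^2=2t_{k+1}/(1+t_{k+1}^2)$, the map $x\mapsto(x-t_{k+1})/(1-t_{k+1}x)$ sends $[0,t_k^2]$ onto $[-t_{k+1},t_{k+1}]$. So $\abs{r_k}\le t_k$ by induction.

The numbers $u_k:=(1-t_k)/(1+t_k)$ satisfy $u_0=e^{-\Lambda/2}$ and $u_{k+1}^2=2u_k/(1+u_k^2)\ge u_k$. If $k_0$ is the least index with $2^{k_0}\ge\Lambda$, then $u_{k_0}\ge e^{-1/2}$, and so $t_{k_0}\le1/4$. Now use $t_{k+1}\le t_k^2$ and $2^{k_0}\le2\Lambda$.

(b) A point of $\Omega$ has the form $z=-xe^{\mathrm i\theta}$, with $2a\le x\le b/2$ and $\abs\theta\le\pi/2-\pi/n$. By (a) and conjugation, we may assume that $\theta>0$. The function $\zeta\mapsto\log\abs{r_k(-x\sqrt\zeta)}$ is subharmonic and nonpositive in the upper half-plane, and it is at most $\log t_k$ on $[1/3,3]$. The harmonic measure of this interval at $e^{2\mathrm i\theta}$ is
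\[
\frac2\pi\arctan\Bigl(\frac{\cot\theta}2\Bigr)\ge\frac{\pi/2-\theta}\pi\ge\frac1n .
\]
The claim follows from the maximum principle.

(c) For $a\le x\le\delta$, use (a). For $x<a$, consider $h(x):=(1-r_k(-x))/(1+r_k(-x))$. This function maps the right half-plane into itself and is positive on the positive axis. The Schwarz--Pick lemma gives $\abs{\log h(x)-\log h(a)}\le\log(a/x)$. Hence
\[
\frac{x\,r_k(-x)^2}{1-r_k(-x)^2}\le\frac x4\Bigl(h(x)+\frac1{h(x)}\Bigr)\le\frac a4\Bigl(h(a)+\frac1{h(a)}\Bigr)\le\frac a2\cdot\frac{1+t_k^2}{1-t_k^2}\le a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In item 1, Lemma~\ref{lem:zolo} gives $\mu\le t_K^{1/n}\le\eps/(24n)$ and $\eta\le\eps^2\delta/4$. Proposition~\ref{prop:error} then gives the result.

In item 2, the first run has $\mu\le\eps/(24n)$. The second has $t_{K_2}\le\eps/3$, and so $\eta\le\eps^2\delta/4$. The product of the two schemes is symmetric, and it is passive by Lemma~\ref{lem:passive}(b). In the left half-plane its modulus is at most that of either factor, so it satisfies both bounds. Its degree is $2^{K_1}+2^{K_2}$.
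\end{proof}

\begin{rem}
The number of phases enters the proof only through Lemma~\ref{lem:form}(b). If $T$ is reversible, that inequality holds with $s=0$, and Theorem~\ref{thm:upper} holds with $2$ in place of $n$, for any number of phases.
\end{rem}

\subsection{Optimality}

Let $d^*(n,\kappa,\eps)$ be the least degree of a scheme $r$ such that $P_r$ exists and $\norm{\Psi-G}\le\eps$ for every queue in $\CC(n,\kappa)$. The scheme need not be passive or symmetric.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_1,c_2>0$ such that, for $n\ge2$, $\kappa\ge n^4$ and $0<\eps\le(10n)^{-2}$,
\[
c_1\le\frac{d^*(n,\kappa,\eps)}{\bigl(n\log\kappa+\log(1/\eps)\bigr)\log(1/\eps)}\le c_2 .
\]
\end{theorem}

\begin{proof}
The upper bound is item 2 of Theorem~\ref{thm:upper}. For the lower bound, let $r$ be a scheme of degree $d$ with the required accuracy, and set $\Phi(z):=r(-z)/r(z)$. We show that $\Phi$ must be small on two long segments, and compare this with a Green potential, as in Gonchar's bound for Zolotarev numbers~\cite{gonchar}.

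\textbf{The potential.} Write $r$ in the form \eqref{eqn:factor}, without any bounds on the coefficients. As $r$ is real, $\Phi$ is a product of $2d$ factors $(1-cz)/(1+\bar cz)$. In the right half-plane, such a factor has modulus less than $1$ if $\re c>0$, and at least $1$ otherwise. For $\abs\varphi\le\pi$, differentiation with respect to $\varphi$ shows that
\[
\int_0^\infty\log\frac{\abs{1-xe^{\mathrm i\varphi}}}{1+x}\,\frac{\mathrm dx}x=-\frac{(\pi-\abs\varphi)^2}2 .
\]
For $0\le\theta<\pi/2$ and $\varphi:=-\arg c\in(-\pi/2,\pi/2)$, it follows that
\[
\int_0^\infty\log\abs*{\frac{1+\bar cxe^{\mathrm i\theta}}{1-cxe^{\mathrm i\theta}}}\frac{\mathrm dx}x
=\frac{\bigl(\pi-2\max(\theta,\varphi)\bigr)\bigl(\pi+2\min(\theta,\varphi)\bigr)}2\le\pi(\pi-2\theta).
\]
Hence, if $\abs{\Phi(xe^{\mathrm i\theta})}\le\eps'<1$ for almost all $x\in[x_1,x_2]$, then
\begin{equation}\label{eqn:green}
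\log(x_2/x_1)\log(1/\eps')\le2\pi(\pi-2\theta)\,d .
\end{equation}

\textbf{A scalar identity.} In the examples below, $\Psi$, $\wh\Psi$, $\Psi-G$ and $\wh WW$ act on a common vector as scalars $\psi$, $\wh\psi$, $D$ and $X$, with $\abs{\wh\psi}\le1$. We disregard the finitely many values of the parameter $x$ for which $W$ or $\wh W$ is undefined. By \eqref{eqn:error}, $D=(1-\psi\wh\psi+D\wh\psi)\psi X$, so
\begin{equation}\label{eqn:scalar}
\abs X\le\frac{2\abs D}{\abs\psi\,\abs{1-\psi\wh\psi}}\qquad\text{whenever }\abs{1-\psi\wh\psi}\ge2\abs D .
\end{equation}

\textbf{Two phases.} Let $\sqrt\eps\le x\le\kappa/2$ and $u:=\max(1,x)$. The two queues with $(T_{+-},T_{-+})=(u,u+x)$ and $(u+x,u)$ belong to $\CC(n,\kappa)$. For the first, $\psi=u/(u+x)$, $\wh\psi=1$ and $X=r(-x)$. For the second, $\psi=1$, $\wh\psi=u/(u+x)$ and $X=1/r(x)$. In both cases $1-\psi\wh\psi\ge\sqrt\eps/2$ and, taking the weights $\xi$ into account, $\abs D\le2\eps\psi$. By \eqref{eqn:scalar}, $\abs X\le8\sqrt\eps$. Hence $\abs{\Phi(x)}\le64\eps\le\eps^{1/4}$, and \eqref{eqn:green} with $\theta=0$ gives
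\begin{equation}\label{eqn:lower1}
d\ge\frac1{16\pi^2}\log(\kappa/\eps)\log(1/\eps).
\end{equation}
This proves the theorem for $n\le5$.

\textbf{Two cycles.} Let $n\ge6$ and $N:=\lfloor n/2\rfloor$. Let $Z$ be the generator of the directed cycle of length $N$ with unit rates, and put $u:=1-\cos(2\pi/N)\in[8/N^2,\,3/2]$. Consider
\[
T=x\m{Z-uI&uI\\uI&Z-uI},\qquad N^2/8\le x\le\kappa/3 .
\]
The spectral gap is $xu\ge1$ and the exit rates are at most $3x$, so these queues belong to $\CC(n,\kappa)$. By symmetry, $\Psi=\wh\Psi$, and $\Psi$ and $G$ are circulant.

On the Fourier vector $(e^{2\pi\mathrm ij/N})_j$, the matrix $Z$ acts as $u(-1+\mathrm i\cot(\pi/N))$. Equation~\eqref{eqn:nare} becomes
\[
\psi+1/\psi=4-2\mathrm i\cot(\pi/N).
\]
Since $\abs\psi\le1$, this implies $1/(3N)\le\abs\psi\le1/3$. The matrices $U=\wh U$ act as $-xz_0$, where
\[
z_0:=u\bigl(2-\psi-\mathrm i\cot(\pi/N)\bigr).
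\]
So $X=\Phi(xz_0)$, and \eqref{eqn:scalar} gives $\abs{\Phi(xz_0)}\le7N\eps\le\sqrt\eps$. The angle $\theta:=\abs{\arg z_0}$ is less than $\pi/2$, and
\[
\frac\pi2-\theta\le\cot\theta\le\frac{7/3}{\cot(\pi/N)-1/3}=O(1/N).
\]
The range of $x$ has logarithmic length at least $\frac12\log\kappa$, and $\abs{\Phi(\bar z)}=\abs{\Phi(z)}$. By \eqref{eqn:green}, $d$ is at least an absolute constant times $n\log\kappa\log(1/\eps)$. Together with \eqref{eqn:lower1}, this completes the proof.
\end{proof}

A doubling step at most doubles the degree of a scheme, and a rescaling preserves it. Any algorithm built from schemes of degree one by $\star$-products and rescalings, with parameters that depend only on $n$, $\kappa$ and $\eps$, therefore needs at least $\log_2d^*$ successive $\star$-products. In the range of Theorem~\ref{thm:lower}, item 2 of Theorem~\ref{thm:upper} attains this bound up to an additive constant, when its two runs are made in parallel. The single run of item 1 also attains it, if $n$ is bounded or if $1/\eps$ is at most a fixed power of $\kappa$.

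\section{Conclusions}\label{sec:conclusion}

Two different properties of the doubling iterates are enough to make the algorithm work, and they lead to different speeds.
\begin{itemize}
\item \emph{Nonnegativity} gives a QBD with return matrix $\Psi$, for schemes of any degree. It also confines the zeros and poles of the scheme, so that ADDA with $(\aopt,\bopt)$ cannot be improved within this class. Its worst-case number of steps is at least $\log_2(\kappa/\eps)-O(1)$.
\item \emph{Contractivity} in the norm weighted by the stationary distribution holds on the whole strip \eqref{eqn:strip}, and it survives rescaling. It reduces the dependence on both $\kappa$ and $1/\eps$ to a double logarithm, also for null recurrent queues.
\end{itemize}

Our results concern irreducible generators and exact arithmetic. The error bounds are in the weighted norm; they imply $\abs{\Psi_{ij}-G_{ij}}\le\eps\sqrt{\xi_j/\xi_i}$, but not small relative errors. The rescaled iterates may have negative entries, and $I-t_k\wh P$ may be ill-conditioned when $t_k$ is close to $1$. We have no rounding error analysis, and the componentwise accuracy guarantees of \cite{np15} do not carry over. Finally, Theorem~\ref{thm:stoch} concerns schemes that are nonnegative for any number of phases. Whether faster nonnegative schemes exist for a fixed number of phases remains open.

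\end{document}
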